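\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gw}{\mathrm{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\gr}{gr}
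\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Cub}{Cub}

\begin{document}

\title{A Dvoretzky theorem in linear dimension for bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{geometric embedding} places the vertices of a graph in a normed space so that the edges are exactly the pairs at distance at most one. We prove that if a graph of maximum degree $\Delta$ embeds into $d$-dimensional Euclidean space, then it embeds into every normed space of dimension at least $C_\Delta d$, however many vertices it has. The Euclidean space may be replaced by any space with a $1$-unconditional basis. This determines, for each bounded-degree graph and up to a constant factor, the dimension from which all norms admit an embedding. It is comparable to the sphericity, to the cubicity, and to the lattice dimension of the graph. If the initial norm is arbitrary, the bound becomes $C_\Delta d\log d$, and the logarithm is necessary. The proof combines a random walk confined to an arbitrary convex body with a multiscale correction of Gaussian maps.
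\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph and let $X$ be a normed space. We call $\zeta\colon V\to X$ a \emph{geometric embedding} if, for all distinct $v,w\in V$,
\[ \|\zeta(v)-\zeta(w)\|_X\le 1 \iff \{v,w\}\in E, \]
and we then say that $G$ \emph{embeds} into $X$. The least $d\ge1$ for which $G$ embeds into $\ell_2^d$ is the \emph{sphericity} $\Sph(G)$. The corresponding number for $\ell_\infty^d$ is the \emph{cubicity} $\Cub(G)$.

Frankl and Maehara \cite{FM88} showed that $\Sph(G)=O(\Delta^2\log N)$ when $G$ has $N$ vertices and maximum degree $\Delta$. Altschuler and Tikhomirov \cite{AT25} showed that a random regular graph needs dimension $\Omega(\log N)$ in every norm. The starting point of this paper is the theorem of Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT25} that, for large $N$, all bounded-degree trees on $N$ vertices embed into every normed space of dimension $64\log N/\log\log N$. For complete trees this order is optimal in every norm. Their construction adds independent vectors along the paths from a root, so it depends on the absence of cycles. They leave open whether dimension $O(\log N)$ suffices in every norm for random regular graphs.

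These results raise a general question: to what extent does the dimension needed by a \emph{given} graph depend on the norm? Dvoretzky's theorem transfers a Euclidean embedding to any other norm, but at an exponential cost in the dimension. We show that for graphs of bounded degree the cost is a constant factor, and that the threshold has a combinatorial description.

Let $\mathbb{Z}^d_\infty$ be the graph on $\mathbb{Z}^d$ that joins points at $\ell_\infty$-distance one. The \emph{lattice dimension} $\lat(G)$ is the least $d\ge1$ such that $G$ is isomorphic to a subgraph of $\mathbb{Z}^d_\infty$, not necessarily induced. This parameter was studied by Linial, London and Rabinovich \cite{LLR95} and by Krauthgamer and Lee \cite{KL07}.

\begin{theorem}[Universal threshold for each bounded-degree graph]\label{thm:main}
For every integer $\Delta\ge3$ there is a constant $C_\Delta$ such that the following holds for all finite graphs $G$ of maximum degree at most $\Delta$ and all nonzero finite-dimensional normed spaces $X$.
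\begin{enumerate}
\item[$(A)$] If $X$ has a $1$-unconditional basis and $\dim X<\lat(G)/C_\Delta$, then $G$ does not embed into $X$.
\item[$(B)$] If $\dim X\ge C_\Delta\lat(G)$, then $G$ embeds into $X$.
\end{enumerate}
\end{theorem}

Combining the two parts gives the statement in the title.

\begin{corollary}\label{cor:dvo}
If a graph $G$ of maximum degree at most $\Delta$ embeds into $\ell_p^d$ for some $p\in[1,\infty]$, then it embeds into every normed space of dimension at least $C_\Delta^2d$. The numbers $\Sph(G)$, $\Cub(G)$ and $\lat(G)$ agree up to factors depending only on $\Delta$.
\end{corollary}

\begin{remark}
The constants must depend on the degree, since there are graphs of sphericity two and arbitrarily large cubicity (see \cite{ACS08}). Our value of $C_\Delta$ is very large, and we do not track it. In particular, for trees we recover the order of the bound in \cite{ADTT25}, but not its absolute constant.
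\end{remark}

Two translates $x+K$ and $y+K$ of a convex body meet exactly when $x-y\in K-K$. So a bounded-degree intersection graph of congruent balls in $\R^d$ is also an intersection graph of translates of any given convex body of dimension at least $C_\Delta^2d$.

The \emph{growth rate} $\gr(G)$ is the least $p\ge1$ such that every ball of radius $r\ge2$ in $G$ has at most $r^p$ vertices. It is proved in \cite{KL07} that $\lat(G)=O(\gr(G)\log(2\gr(G)))$ for all graphs and that $\lat(G)=O(\gr(G))$ for planar graphs. Also $\lat(G)\le\lceil\log_2N\rceil$, because $\{0,1\}^d$ is a clique of $\mathbb{Z}^d_\infty$. Together with the volume bound in Fact~\ref{fact:basic}(a), these estimates give the following.

\begin{corollary}
Let $G$ have $N\ge2$ vertices and maximum degree at most $\Delta$.
\begin{enumerate}
\item[(i)] $G$ embeds into every normed space of dimension at least
\[ C'_\Delta\min\big\{\log N,\ \gr(G)\log(2\gr(G))\big\}. \]
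\item[(ii)] If $G$ is planar, then it embeds into every normed space of dimension at least $C'_\Delta\gr(G)$, and into no nonzero normed space of dimension less than $\gr(G)/C'_\Delta$.
\end{enumerate}
\end{corollary}

Part (i) answers the question from \cite{ADTT25} mentioned above. Part (ii) gives each individual tree or planar graph a threshold that is the same for all norms. It is always $O_\Delta(\log N/\log\log N)$, since a ball of radius $r$ has at most $\min\{N,\Delta^{r+1}\}$ vertices.

For general graphs, a specially chosen norm can do better than the Euclidean one. We determine by how much.

\begin{theorem}[Arbitrary pairs of norms]\label{thm:gap}
\leavevmode
\begin{enumerate}
\item[$(A)$] If a graph of maximum degree at most $\Delta$ embeds into some normed space of dimension $d\ge1$, then it embeds into every normed space of dimension at least $C''_\Delta\, d\log(2d)$.
\item[$(B)$] There are absolute constants $c,C>0$ such that, for every large $d$, some graph $G$ of maximum degree at most $5$ embeds into a normed space of dimension at most $Cd$ and has $\Sph(G)\ge c\,d\log d$.
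\end{enumerate}
\end{theorem}

We record two open questions before describing the proof.

\begin{problem}[Dependence on the degree]
Does Theorem~\ref{thm:main} hold with $C_\Delta$ polynomial in $\Delta$?
\end{problem}

\begin{problem}[Norms that save dimension]
Characterize the classes of normed spaces for which the conclusion of Theorem~\ref{thm:main}$(A)$ holds.
\end{problem}

\subsection*{Proof overview}

Both parts of Theorem~\ref{thm:main} follow from one statement, Theorem~\ref{thm:transfer}. Its input is a placement of $V$ in $\R^d$ in which the edges are short and every ball of radius $t\ge1$ contains at most $(20t)^d$ vertices. We build a map into a given space $X$ of dimension $m=O_\Delta(d)$. It is a sum of maps that separate pairs of vertices at decreasing distances in $\R^d$. The number of vertices is unbounded in terms of $m$, so we cannot take a union bound over them. The distances fall into three regimes.

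At \textbf{large} distances, beyond a power of $\log m$, we start from a Gaussian map. It stretches some edges, and in a general norm this happens too often for the Lov\'asz local lemma. Lemma~\ref{lem:correct} repairs these edges instead. A Gaussian deviation of size $t$ has probability $e^{-t^2/2}$, but it can be removed by a linear contraction chosen from a list with far fewer than $e^{t^2}$ members. This gap lets us glue the local repairs together.

At \textbf{intermediate} distances we use a random walk, described in Lemma~\ref{lem:walk}. The vertices follow correlated Brownian motions, and each edge freezes a few directions in order to stay inside a convex body. Lovett and Meka \cite{LM15} introduced walks of this kind for polytopes. To handle an arbitrary body we read the frozen directions from a smoothed nearest-point map; the nearest-point map itself was used for partial colourings by Rothvoss \cite{Ro17}. Each vertex freezes one further direction, which keeps it away from exponentially many other vertices at once. This takes the place of the local lemma.

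At \textbf{small} distances we run the same walk with correlation $1/\Delta$ on the edges. An edge then has slightly less variance than a non-edge. We scale the unit ball so that this difference decides which pairs leave it.

\section{Background material}

\subsection{Notation}

Throughout, $G=(V,E)$ is a finite graph of maximum degree at most $\Delta\ge3$, with shortest-path distance $\dist_G$. A map on $V$ is \emph{$L$-Lipschitz} if it sends adjacent vertices to points at distance at most $L$. The letters $c,C$ denote positive absolute constants that may change from line to line.

We write $|\cdot|$ for Euclidean norms, $B_2$ for the Euclidean unit ball, and $B_X$ for the unit ball of $X$. The standard Gaussian measure is $\gamma$, and $\Z,\Z'$ are independent standard Gaussian vectors. For a bounded set $A\subseteq\R^m$, let $h_A(x)=\sup_{a\in A}\ip{x}{a}$ and $\gw(A)=\E h_A(\Z)$. For a symmetric convex body $K$, put
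\[ D(K)=\E\dist(\Z,K)^2, \]
where the distance is Euclidean, and let $\pi_K$ be the nearest-point map onto $K$. The function $\frac12\dist(x,K)^2$ is convex, with gradient $x-\pi_K(x)$. The Jacobian of $\pi_K$ is almost everywhere a symmetric matrix between $0$ and $I$.

\subsection{Coordinates and volume}

Every $d$-dimensional normed space has coordinates in which $\|x\|_\infty\le\|x\|_X\le\|x\|_1$ (Auerbach). If it has a $1$-unconditional basis, then by Lozanovskii's theorem \cite{Lo69} it has coordinates in which
\begin{equation}\label{eq:loz}
\|x\|_1/d\le\|x\|_X\le\|x\|_\infty .
\end{equation}
A \emph{cell} is a cube $z+[0,1)^d$ with $z\in\mathbb{Z}^d$.

\begin{fact}\label{fact:basic}
\textup{(a)} Under a geometric embedding into a $d$-dimensional space, a ball of radius $r$ contains at most $(\Delta+1)(2r+1)^d$ vertices.

\textup{(b)} If a $1$-Lipschitz map $V\to\ell_\infty^d$ puts at most $n$ vertices in each cell, then $\lat(G)\le d+\lceil\log_2n\rceil$.
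\end{fact}

\begin{proof}
For (a), pass to an independent set containing at least a $1/(\Delta+1)$ fraction of these vertices. The balls of radius $1/2$ around its points are disjoint, and we compare volumes. For (b), round the coordinates down and append distinct binary strings to the vertices of each cell.
\end{proof}

\subsection{Asymptotic geometric analysis}

We use three classical results; see \cite{Pi89}.

\begin{theorem}\label{thm:aga}
Let $m\ge2$.
\begin{enumerate}
\item[(a)] \textup{(Sudakov's inequality.)} A bounded set $A\subseteq\R^m$ can be covered by at most $\exp(C\gw(A)^2/t^2)$ Euclidean balls of radius $t$ centred in $A$.
\item[(b)] \textup{($MM^*$ estimate.)} Every $m$-dimensional normed space $X$ can be identified with $\R^m$ so that $\E\|\Z\|_X=1$ and $\gw(B_X)\le Cm\log m$.
\item[(c)] \textup{(Low $M^*$ estimate.)} There is an absolute constant $C_0\ge1$ such that, for every symmetric convex body $K\subseteq\R^m$, some subspace $Y$ with $\dim Y\ge m/2$ satisfies $K\cap Y\subseteq C_0m^{-1/2}\gw(K)B_2$.
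\end{enumerate}
\end{theorem}

\subsection{Gaussian inequalities}

Besides integration by parts, concentration for Lipschitz functions and the Poincar\'e inequality, we need the following standard facts. Part (a) combines Gaussian isoperimetry with Anderson's inequality. See \cite{Le01} for isoperimetry and Gaussian interpolation, \cite{Pi86} for (c), and \cite{Tr18} for (d).

\begin{fact}\label{fact:gauss}
\leavevmode
\begin{enumerate}
\item[(a)] Let $A$ be closed, convex and symmetric, with $\gamma(A)\ge1/2$. A centred Gaussian vector with covariance at most $I$ lies outside $A+tB_2$ with probability at most $e^{-t^2/2}$.
\item[(b)] If $f,g\colon\R^m\to\R^m$ are odd Lipschitz maps with Jacobians $\nabla f,\nabla g$, then
\[ \E\ip{f(\Z)}{g(\Z)}=\int_0^1\E\tr\big(\nabla f(\Z)^{\top}\,\nabla g(t\Z+\sqrt{1-t^2}\,\Z')\big)\,dt. \]
\item[(c)] If $F$ is a smooth Lipschitz map from $\R^m$ to a normed space and $p\ge1$, then
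\[ \E\|F(\Z)-\E F(\Z)\|^p\le(\pi/2)^p\,\E\Big\|\sum_i\Z'_i\,\partial_iF(\Z)\Big\|^p. \]
\item[(d)] If $A_i$ are symmetric matrices and $q\ge2$ is even, then $\E\tr(\sum_i\Z_iA_i)^q\le q^{q/2}\tr(\sum_iA_i^2)^{q/2}$.
\end{enumerate}
\end{fact}

\subsection{Lov\'asz local lemma}

We use the symmetric form \cite{AS16}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $n$ of the others. If $ep(n+1)\le1$, then with positive probability none of them occurs.

\section{Preparatory lemmas}

\subsection{A position for the unit ball}

The first lemma uses a variant of Bobkov's maximal Gaussian measure position \cite{Bo11}. Estimates with the same square root of a logarithm were recently obtained by Paouris and Pathak \cite{PP26}, using Bobkov's position, and by Bizeul \cite{Bi26}. We prove the version we need directly. The square root is essential in Lemma~\ref{lem:mid}.

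\begin{lemma}\label{lem:position}
There is an absolute constant $C_1$ such that the following holds for $m\ge2$, $s\ge3$ and $L=C_1\sqrt{\log s}$. Every symmetric convex body in $\R^m$ has an invertible linear image $K$ with
\[ D(K)\le m/s,\qquad D(K/L)\ge m/2,\qquad K\cap Y\subseteq L\sqrt m\,B_2, \]
where $Y$ is some subspace of dimension at least $m/2$.
\end{lemma}

\begin{proof}
Let $K_0\subseteq rB_2$ be the given body, and put $a=1/s$. Over invertible matrices $T$, minimize
\[ -\E\log\gamma(TK_0-\Z)+a\log|\det T|. \]
If $\sigma_i$ are the singular values of $T$, then $\gamma(TK_0-x)\le\prod_i\min\{1,r\sigma_i\}$. As $0<a<1$, the functional tends to infinity when some $\sigma_i$ tends to $0$ or $\infty$. So a minimizer $K=TK_0$ exists.

Let $y$ and $H$ be the gradient and the Hessian of the function $x\mapsto-\log\gamma(K-x)$, which is even and, by Pr\'ekopa's theorem, convex. Let $U_x$ be $x+\Z'$ conditioned to lie in $K$. Then
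\[ y(x)=x-\E U_x,\qquad 0\preceq H(x)=I-\operatorname{Cov}(U_x)\preceq I, \]
and for every matrix $S$,
\begin{equation}\label{eq:variation}
\frac{d}{dt}\Big|_{t=0}\log\gamma(e^{tS}K-x)=\tr S-\E\ip{U_x-x}{SU_x}.
\end{equation}
Minimality therefore gives $\E(U_\Z-\Z)U_\Z^\top=(1-a)I$. Put $\bar H=\E H(\Z)=\E\, y(\Z)\Z^\top$. The last identity becomes
\[ 2\bar H-\E\,y(\Z)y(\Z)^\top=aI. \]
By the Poincar\'e inequality, $\E\,y(\Z)y(\Z)^\top\preceq\E H(\Z)^2\preceq\bar H$. Hence $\frac a2I\preceq\bar H\preceq aI$. Since $x-y(x)\in K$, we obtain $D(K)\le\E|y(\Z)|^2\le am$.

For $z\in K$ and $t>0$ we have $K+tz\subseteq e^tK$. So $\ip{y(x)}{z}$ is at most the derivative \eqref{eq:variation} with $S=I$. Taking the supremum over $z$ and then the expectation gives
\begin{equation}\label{eq:support}
\E h_K(y(\Z))\le am.
\end{equation}

We next show that a smoothed version of $H$ is nearly constant. Let $q$ be the least even integer with $q\ge\log(2s)$, let $p=q/(q-1)$, and write $\|\cdot\|_p$ for Schatten norms. For a function $F$ with values in the symmetric matrices, put $\mathcal RF=\sum_i\Z_iA_i$, where $A_i=\E\,\Z_iF(\Z)$. Bessel's inequality gives $\sum_iA_i^2\preceq\E F^2$. By Fact~\ref{fact:gauss}(d) and Jensen's inequality, $\E\|\mathcal RF\|_q^q\le q^{q/2}\E\|F\|_q^q$. Since $\mathcal R$ is self-adjoint, its norm is at most $\sqrt q$ for the exponent $p$ as well.

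Put $\tilde H=\bar H^{-1/2}H\bar H^{-1/2}$. Then $0\preceq\tilde H\preceq2sI$ and $\E\tilde H(\Z)=I$, so $\E\|\tilde H(\Z)\|_p^p\le(2s)^{p-1}m$. For $0<\rho\le1/2$ define
\[ H_\rho(x)=\E\tilde H(\rho x+\sqrt{1-\rho^2}\,\Z'),\qquad y_\rho(x)=\E\,y(\rho x+\sqrt{1-\rho^2}\,\Z'). \]
We have $\partial_iH_\rho(x)=\rho(1-\rho^2)^{-1/2}\,\E\,\Z'_i\tilde H(\rho x+\sqrt{1-\rho^2}\,\Z')$. H\"older's inequality, Fact~\ref{fact:gauss}(c) and the bound on $\mathcal R$ now yield
\[ \E\|H_\rho(\Z)-I\|_1\le m^{1/q}\cdot2\rho\sqrt q\,(2s)^{1/q}m^{1/p}\le6\rho\sqrt q\,m. \]
Thus the number $\nu(x)$ of eigenvalues of $H_\rho(x)$ below $1/2$ satisfies $\E\nu(\Z)\le12\rho\sqrt q\,m$.

The matrix $\nabla y_\rho=\rho\bar H^{1/2}H_\rho\bar H^{1/2}$ is positive semidefinite, and at most $\nu$ of its eigenvalues are below $\rho a/4$. Hence $\tr(\nabla y_\rho\,M)\ge\frac{\rho a}4(\tr M-\nu)$ whenever $0\preceq M\preceq I$. Let $g=\pi_{K/L}$. By \eqref{eq:support}, Jensen's inequality and Fact~\ref{fact:gauss}(b),
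\[ \frac{am}{L}\ge\E\ip{y_\rho(\Z)}{g(\Z)}\ge\frac{\rho a}4\big(\E\tr\nabla g(\Z)-12\rho\sqrt q\,m\big). \]
Let $\beta=1/(2C_0)$. Taking $\rho=c/\sqrt q$ with $c$ small, and then $C_1$ large, we get
\[ \E\ip{\Z}{g(\Z)}=\E\tr\nabla g(\Z)\le\beta^2m/2. \]
In particular, $D(K/L)=\E|\Z-g(\Z)|^2\ge(1-\beta^2)m\ge m/2$.

Finally, $g(x)$ maximizes $\ip xz-|z|^2/2$ over $z\in K/L$. Therefore $K'=(K/L)\cap\beta\sqrt mB_2$ satisfies $\gw(K')\le\beta^2m$. Theorem~\ref{thm:aga}(c) gives $Y$ with $K'\cap Y\subseteq\frac12\beta\sqrt mB_2$. By convexity, $(K/L)\cap Y\subseteq\beta\sqrt mB_2$.
\end{proof}

\subsection{A confined random walk}

In the next lemma, $K$ confines the edges. The function $\psi_{vw}$ measures how well the pair $\{v,w\}$ is separated.

\begin{lemma}\label{lem:walk}
Let $K\subseteq\R^m$ be a symmetric convex body, and let $P$ be the orthogonal projection onto a subspace $Y$. Let $R\ge1$ be an integer and $0<\eta\le1/4$. Let $(f(v))_{v\in V}$ be unit vectors in a Hilbert space with $\kappa_{vw}:=\ip{f(v)}{f(w)}\ge0$. Put
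\[ k=\Delta^{R+2}\big(D(K)/\eta^2+3\big),\qquad \sigma_{vw}^2=2(1-\kappa_{vw})+\kappa_{vw}/R^2. \]
Let $\mathcal P$ be a set of pairs of vertices, each vertex lying in at most $n$ of them, where $n\ge1$. For $\{v,w\}\in\mathcal P$, let $\psi_{vw}(t,z)=\psi_{wv}(t,-z)$ be continuous on $[0,1]\times\R^m$ and smooth for $t<1$, with a bounded and uniformly continuous gradient in $z$. Assume that
\begin{equation}\label{eq:drift}
\partial_t\psi_{vw}+\tfrac12\tr(S\,\nabla^2\psi_{vw})\ge2|\nabla\psi_{vw}|^2
\end{equation}
whenever $0\preceq S\preceq2I$ and $\rank\big(S-2(1-\kappa_{vw})P\big)\le2k$. Then there is $\xi\colon V\to Y$ such that
\begin{enumerate}
\item[(i)] $\xi_v\in(1-3\eta)^{-1}K$ for every $v\in V$;
\item[(ii)] $\xi_u-\xi_v\in(1-3\eta)^{-1}\sigma_{uv}K$ for every $\{u,v\}\in E$;
\item[(iii)] $\psi_{vw}(1,\xi_v-\xi_w)\ge\psi_{vw}(0,0)-\log(2n)$ for every $\{v,w\}\in\mathcal P$.
\end{enumerate}
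\end{lemma}

\begin{proof}
\emph{Step 1: the admissible directions.} For $a\in\R^m$ and $\Sigma\succ0$, define
\[ p(a,\Sigma)=\E\,\pi_K(a+\Sigma^{1/2}\Z)\in K,\qquad M=\nabla_ap,\qquad\tau=m-\tr M. \]
Then $0\preceq M\preceq I$. The functions $p$ and $\tau$ have bounded derivatives of each order when $\Sigma$ stays in a compact set of positive definite matrices. They solve the heat equation: their derivative in $\Sigma$ in a symmetric direction $S$ is obtained by applying $\frac12\tr(S\nabla_a^2)$. With $\phi=\frac12\dist(\cdot,K)^2$, integration by parts and convexity give
\begin{equation}\label{eq:tau}
\tau\big(0,(1-\eta)^2I\big)=\frac{\E\ip{\Z}{\nabla\phi((1-\eta)\Z)}}{1-\eta}\le\frac{\E\phi(\Z)}{\eta(1-\eta)}\le\frac{D(K)}\eta.
\end{equation}

The eigenvectors of $M$ with eigenvalue at least $1-\eta$ span a subspace of codimension at most $\tau/\eta$. Let $M^\dagger$ be the inverse of $M$ on this subspace and zero on its orthogonal complement. Let $Q$ be the orthogonal projection onto the vectors of this subspace that are orthogonal to $M^\dagger\nabla_a\tau$. Then
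\begin{equation}\label{eq:Q}
MM^\dagger Q=Q,\qquad QM^\dagger\nabla_a\tau=0,\qquad\|M^\dagger\|\le(1-\eta)^{-1},\qquad\dim\ker Q\le\tau/\eta+1.
\end{equation}

\emph{Step 2: the process.} Let $(W_v)_{v\in V}$ be standard Brownian motions in $\R^m$ with cross-variations $\kappa_{vw}tI$. Divide $[0,1]$ into intervals of length $h$. We define $\xi_v(0)=0$ and $d\xi_v=\chi_v\,dW_v$, where the matrix $\chi_v$ is chosen at the start of each interval and is constant on it. The choice uses two families of auxiliary processes.

For a vertex $e=v$ put $z_e=(1-2\eta)\xi_v$. For an edge $e=\{u,v\}$, oriented arbitrarily, put $z_e=(1-2\eta)(\xi_u-\xi_v)/\sigma_{uv}$. In both cases let
\[ a_e(0)=0,\qquad da_e=M_e^\dagger Q_e\,dz_e,\qquad\Sigma_e=(1-\eta)^2I-[a_e]. \]
Here $[\,\cdot\,]$ denotes quadratic variation, and $M_e^\dagger,Q_e$ are evaluated at the value of $(a_e,\Sigma_e)$ at the start of the current interval. For each of the two orderings of $\{v,w\}\in\mathcal P$, put
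\[ N_{vw}=-\int_0^{\,\cdot}\ip{\nabla\psi_{vw}(t,\xi_v-\xi_w)}{d\xi_v},\qquad A_{vw}=\exp\big(2N_{vw}-2[N_{vw}]\big). \]
Note that $N_{vw}$ is driven by the motion of $v$ only. Let $b_v=\sum_wA_{vw}\nabla\psi_{vw}(t,\xi_v-\xi_w)$, where $w$ ranges over the partners of $v$ in $\mathcal P$.

At the start of an interval, consider the spaces $\ker Q_e$, where $e$ is $v$ or an edge at $v$. Let $\mathcal F_v$ be spanned by $b_v$ and by those of these spaces whose dimension is at most $D(K)/\eta^2+2$. Let $\Pi_{v,j}$ be the orthogonal projection onto $Y\cap\bigcap_{\dist_G(u,v)\le j}\mathcal F_u^\perp$, and set
\[ \chi_v=\frac1R\sum_{j=0}^{R-1}\Pi_{v,j}. \]
Then $0\preceq\chi_v\preceq P$, the range of $\chi_v$ is orthogonal to $\mathcal F_v$, and $\chi_v$ is the identity on a subspace of $Y$ of codimension at most $k$. For adjacent $u,v$ we have $\Pi_{v,j+1}\preceq\Pi_{u,j}$ and $\Pi_{u,j+1}\preceq\Pi_{v,j}$, so $\|\chi_u-\chi_v\|\le1/R$.

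The rate of quadratic variation of $\xi_v-\xi_w$ is
\[ S_{vw}=\kappa_{vw}(\chi_v-\chi_w)^2+(1-\kappa_{vw})(\chi_v^2+\chi_w^2). \]
This matrix satisfies the conditions following \eqref{eq:drift}. On an edge it is at most $\sigma_{vw}^2I$. Hence each $z_e$ has rate at most $(1-2\eta)^2I$, and
\[ \Sigma_e\succeq\Big((1-\eta)^2-\frac{(1-2\eta)^2}{(1-\eta)^2}\Big)I\succ0. \]
By induction over the intervals, the process is well defined on $[0,1]$.

\emph{Step 3: the limit.} Let $h\to0$, keeping all other data fixed. It\^o's formula and the heat equation give
\[ dp(a_e,\Sigma_e)=M(a_e,\Sigma_e)\,da_e,\qquad d\tau(a_e,\Sigma_e)=\ip{\nabla_a\tau(a_e,\Sigma_e)}{da_e}. \]
Also $d\sum_wA_{vw}=-2\ip{b_v}{d\xi_v}$. Replace the three integrands by their values at the start of the current interval. By \eqref{eq:Q} and the choice of $\chi_v$, the three differentials become $Q_e\,dz_e$, $0$ and $0$.

The resulting errors tend to zero in probability, uniformly in time, by the It\^o isometry and Doob's inequality. Indeed, $M$, $\nabla_a\tau$ and $\nabla\psi_{vw}$ are bounded and uniformly continuous, the diffusion coefficients of $a_e$ and $\xi_v$ are bounded, and each moment of $A_{vw}$ is bounded independently of $h$.

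Since $G$ is finite, the following statements hold simultaneously with probability tending to one. By \eqref{eq:tau} and \eqref{eq:Q}, every $\ker Q_e$ has dimension at most $D(K)/\eta^2+2$ at all times. Hence $Q_e\,dz_e=dz_e$ throughout. As $p(0,\Sigma)=0$, the point $z_e(1)$ is within $o(1)$ of $p(a_e(1),\Sigma_e(1))\in K$. This proves (i) and (ii) for $\xi_v=\xi_v(1)$. Moreover, $\sum_wA_{vw}(1)\le2n$ for all $v$. The rates of $[N_{vw}]$ and $[N_{wv}]$ are at most $|\nabla\psi_{vw}|^2$. So It\^o's formula and \eqref{eq:drift} give, at time $1$,
\begin{align*}
\psi_{vw}(1,\xi_v-\xi_w)-\psi_{vw}(0,0)&\ge-N_{vw}-N_{wv}+[N_{vw}]+[N_{wv}]\\
&=-\tfrac12\log(A_{vw}A_{wv})\ge-\log(2n).\qedhere
\end{align*}
\end{proof}

\subsection{Correction of Gaussian maps}

Lemma~\ref{lem:walk} is useful only when $\Delta^R$ is smaller than $m$. The last lemma has no such restriction, but it loses powers of
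\[ \lambda:=\log m. \]
Step 2 of its proof is a form of the relaxation method for linear inequalities \cite{MS54}. Step 4 uses a partition of unity of the kind familiar from Lipschitz extension \cite{LN05}.

\begin{lemma}\label{lem:correct}
Let $m$ be large in terms of $\Delta$, let $X$ be as in Theorem~\ref{thm:aga}\textup{(b)}, and let $s\ge\lambda$. Let $f$ be a $(2/s^2)$-Lipschitz map from $V$ to the unit sphere of a Euclidean space $H$. Let $\Gamma\colon H\to\R^m$ be a matrix with independent standard Gaussian entries. There are a deterministic symmetric convex set $\mathcal E\subseteq\R^m$ with $\gw(\mathcal E)\le Cm\lambda^2/s$ and events $(\mathcal G_v)_{v\in V}$ with the following properties.
\begin{enumerate}
\item[(i)] The event $\mathcal G_v$ is determined by the vectors $\Gamma f(u)$ with $\dist_G(u,v)\le m^2$, and it fails with probability at most $2e^{-m\lambda^2}$.
\item[(ii)] If all $\mathcal G_v$ occur, then there is an $O_\Delta(\lambda^3/s)$-Lipschitz map $F\colon V\to X$ such that $\|F(v)\|_X\le C\lambda^2s$ and $F(v)-\Gamma f(v)\in\mathcal E$ for all $v$.
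\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a polyhedral norm.} The polar body satisfies $B_X^\circ\subseteq2B_2$, and $B_X\subseteq m^2B_2$. For $0\le j\le\lceil\log_2(2m^2)\rceil$, Sudakov's inequality gives a $2^{-j}$-net $\mathcal N_j\subseteq B_X^\circ$ of size at most $\exp(C4^j)$. Put $\mathcal N_{-1}=\{0\}$. Let $\Theta$ consist of the nonzero vectors $c(a-b)$ with $a\in\mathcal N_j$, $b\in\mathcal N_{j-1}$ and $|a-b|\le3\cdot2^{-j}$ for some $j$. If $c$ is small enough, then
\begin{equation}\label{eq:Theta}
|\theta|\le1\ \text{ for all }\theta\in\Theta,\qquad\sum_{\theta\in\Theta}e^{-1/|\theta|^2}\le\frac12.
\end{equation}
Put $\|x\|_\Theta=\max_{\theta\in\Theta}|\ip\theta x|$. Every point of $B_X^\circ$ is a telescoping sum of $O(\lambda)$ differences $a-b$ as above and a remainder in $\frac12B_X^\circ$. From this and \eqref{eq:Theta} we get
\begin{equation}\label{eq:norms}
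\|x\|_X\le C\lambda\|x\|_\Theta,\qquad\PP(\|\Z\|_\Theta>s)\le e^{1-s^2/2}.
\end{equation}

\emph{Step 2: a short list of contractions.} Give the space of operators $h\colon H\to\R^m$ the Hilbert--Schmidt norm, with unit ball $\mathcal B$. Let
\[ \mathcal K=\{h\colon|h^\top\theta|\le1\text{ for all }\theta\in\Theta\}. \]
Then $\mathcal B\subseteq\mathcal K$, and $\|hx\|_\Theta\le|x|$ for $h\in\mathcal K$. Put $\alpha=1/(3\lambda)$ and $T_\theta=I-\alpha\theta\theta^\top/|\theta|^2$. Let $\mathcal T(a)$ be the set of products $T_{\theta_1}\cdots T_{\theta_l}$ with $l\ge0$ and $\sum_i|\theta_i|^{-2}\le a$. These are contractions, and \eqref{eq:Theta} gives
\begin{equation}\label{eq:list}
|\mathcal T(a)|\le e^a\sum_{l\ge0}2^{-l}=2e^a,\qquad\rank(I-T)\le a\ \text{ for }T\in\mathcal T(a).
\end{equation}

Put $t_j=2^js$. We claim that, for $\lambda s\le r\le2\lambda s$,
\begin{equation}\label{eq:relax}
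h\in r\mathcal K+t_j\mathcal B\quad\Longrightarrow\quad Th\in(r+s)\mathcal K\ \text{ for some }T\in\mathcal T(9\cdot4^j).
\end{equation}
Fix $h_*\in r\mathcal K$ within distance $t_j$ of $h$. If $|h^\top\theta|>r+s$ for some $\theta\in\Theta$, replace $h$ by $T_\theta h$. Since $|h_*^\top\theta|\le r\le(1-\alpha)|h^\top\theta|$, the squared distance to $h_*$ decreases by
\[ \frac{(2\alpha-\alpha^2)|h^\top\theta|^2-2\alpha\ip{h^\top\theta}{h_*^\top\theta}}{|\theta|^2}\ge\frac{\alpha^2|h^\top\theta|^2}{|\theta|^2}\ge\frac{s^2}{9|\theta|^2}. \]
Repeat this as long as possible. The total decrease is at most $t_j^2$, which proves \eqref{eq:relax}.

\emph{Step 3: good operators.} Let $J\ge0$ be minimal with $t_J\ge2\lambda\sqrt m$, so that $J\le\lambda$. Put $L_j=t_j^2/(20\log\Delta)$. Let $\mathcal A_{0,v}$ be the set of $h$ such that $\|hx\|_\Theta\le s|x|$ for $x=f(v)$ and for all $x=f(u)-f(v)$ with $u$ adjacent to $v$. For $1\le j\le J$ let
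\[ \mathcal A_{j,v}=\big\{h\colon Th\in\mathcal A_{j-1,u}+t_{j-1}\mathcal B\ \text{ whenever }T\in\mathcal T(9\cdot4^j)\text{ and }\dist_G(u,v)\le L_j\big\}. \]
These sets are closed, convex and symmetric, and each has Gaussian measure at least $1/2$. For $j=0$ the measure bound follows from \eqref{eq:norms}. For $j\ge1$, induction and Fact~\ref{fact:gauss}(a) bound the measure of the complement by
\[ 2e^{9\cdot4^j}\cdot\Delta^{L_j+1}\cdot e^{-t_j^2/8}=2\Delta\exp\Big(-t_j^2\Big(\frac18-\frac1{20}-\frac9{s^2}\Big)\Big)\le\frac12. \]

Call $h$ \emph{$j$-good at $v$} if $h\in\mathcal A_{j,v}+(2\lambda-j)s\mathcal K+t_j\mathcal B$. Suppose that this holds with $j\ge1$. Applying \eqref{eq:relax} to the last two summands, we find $T\in\mathcal T(9\cdot4^j)$ such that $Th$ is $(j-1)$-good at every vertex within distance $L_j$ of $v$.

\emph{Step 4: gluing.} Put $\beta=200s^{-2}\log\Delta\le1$. We prove the following by induction on $j\le J$. For every $h$ there is a map $F$, defined on the set $S$ of vertices at which $h$ is $j$-good, such that
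\begin{gather*}
\|F(v)\|_\Theta\le3\lambda s,\qquad F(v)\in\conv\{Thf(v)\colon T\in\mathcal T(12\cdot4^j)\},\\
\|F(u)-F(v)\|_\Theta\le6\lambda/s+24j\lambda s\beta\quad\text{for adjacent }u,v\in S.
\end{gather*}
For $j=0$ take $F=hf$. Let $j\ge1$. For $T\in\mathcal T=\mathcal T(9\cdot4^j)$, let $F_T$ be the map given by induction for $Th$, and let $S_T$ be its domain. Define
\[ \omega_v(T)=\exp\big(\beta\min\{L_j,\dist_G(v,V\setminus S_T)\}\big)-1, \]
where the distance to the empty set is infinite. This weight vanishes unless $v\in S_T$. If $v\in S$, then by Step 3 some $T$ has $\omega_v(T)=e^{10\cdot4^j}-1\ge|\mathcal T|$. For adjacent $u,v\in S$ it follows that
\[ \|\omega_u-\omega_v\|_1\le(e^\beta-1)\big(\|\omega_v\|_1+|\mathcal T|\big)\le4\beta\|\omega_v\|_1. \]
So the probability vectors $p_v=\omega_v/\|\omega_v\|_1$ satisfy $\|p_u-p_v\|_1\le8\beta$.

Set $F(v)=\sum_Tp_v(T)F_T(v)$. The first two properties follow from convexity and the identity $9\cdot4^j+12\cdot4^{j-1}=12\cdot4^j$. For the third, apply the inductive Lipschitz bound to the common weights $\min\{p_u(T),p_v(T)\}$. The remaining weights contribute at most $3\lambda s\|p_u-p_v\|_1\le24\lambda s\beta$.

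\emph{Step 5: conclusion.} Let $\mathcal G_v$ be the event that $\Gamma\in\mathcal A_{J,v}+t_J\mathcal B$ and $|\Gamma f(v)|\le3\lambda\sqrt m$. The probability bound follows from Fact~\ref{fact:gauss}(a) and Gaussian concentration. The set $\mathcal A_{J,v}$ is invariant under adding any operator that vanishes on all $f(u)$ with $\dist_G(u,v)\le1+\sum_{j=1}^JL_j$. This radius is at most $m^2$, because $t_J\le4\lambda\sqrt m$ when $J\ge1$. This proves (i).

If all $\mathcal G_v$ occur, apply Step 4 with $h=\Gamma$ and $j=J$, and pass to the norm of $X$ by \eqref{eq:norms}. It remains to define $\mathcal E$. If $J=0$, take $\mathcal E=\{0\}$. Otherwise put $a=12\cdot4^J\le192m\lambda^2/s^2$, and let $\mathcal E$ be the convex hull of the centred balls of radius $6\lambda\sqrt m$ in the ranges of $I-T$, for $T\in\mathcal T(a)$. Then $F(v)-\Gamma f(v)\in\mathcal E$. By \eqref{eq:list} and Gaussian concentration, $\gw(\mathcal E)\le C\lambda\sqrt{ma}\le Cm\lambda^2/s$.
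\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We deduce both parts from the following statement.

\begin{theorem}\label{thm:transfer}
Suppose that $(x_v)_{v\in V}$ are points of $\R^d$, that each cell contains $x_v$ for at most $\Delta+1$ vertices $v$, and that
\[ \delta(u,v):=\|x_u-x_v\|_1/d\le1\qquad\text{for every }\{u,v\}\in E. \]
Then $G$ embeds into every normed space of dimension at least $C^*_\Delta d$, where $C^*_\Delta$ depends only on $\Delta$.
\end{theorem}

A subgraph of $\mathbb{Z}^d_\infty$ satisfies the hypothesis, which gives part $(B)$. For part $(A)$, suppose that $G$ embeds into a $d$-dimensional space with a $1$-unconditional basis. In the coordinates \eqref{eq:loz}, the vertices in a cell form a clique, so the hypothesis holds again. Hence $G$ embeds into $\ell_\infty^m$ with $m=\lceil C^*_\Delta d\rceil$. Fact~\ref{fact:basic}(b) then gives $\lat(G)\le m+\lceil\log_2(\Delta+1)\rceil=O_\Delta(d)$.

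We turn to Theorem~\ref{thm:transfer}. Appending zero coordinates preserves the hypothesis, so we may assume that $d$ is large in terms of $\Delta$. By passing to a subspace, we may assume that $\dim X=m=A_\Delta d$, where the integer $A_\Delta\ge10^6$ will be chosen in Subsection~\ref{sec:end}. As before, $\lambda=\log m$.

For $t\ge1$, the cells that meet an $\ell_1$-ball of radius $td$ lie in an $\ell_1$-ball of radius $2td$. The latter has volume $(4td)^d/d!\le(11t)^d$. Since $d$ is large,
\begin{equation}\label{eq:count}
|\{w\colon\delta(v,w)\le t\}|\le(20t)^d\qquad(v\in V,\ t\ge1).
\end{equation}
For $\ell\ge1$, let $f_\ell(v)$ be the indicator function of $x_v+[0,\ell d]^d$, normalized in $L_2(\R^d)$. Then $\ip{f_\ell(v)}{f_\ell(w)}=\prod_i\big(1-|x_{v,i}-x_{w,i}|/(\ell d)\big)_+$. This product is nonnegative, vanishes when $\delta(v,w)\ge\ell d$, and satisfies
\begin{equation}\label{eq:kernel}
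1-\delta(v,w)/\ell\le\ip{f_\ell(v)}{f_\ell(w)}\le e^{-\delta(v,w)/\ell}.
\end{equation}

\subsection{Large distances}

In this subsection we construct a $(2/\lambda)$-Lipschitz map $F_\infty\colon V\to X$ such that
\begin{equation}\label{eq:large}
|\{w\colon\|F_\infty(w)-F_\infty(v)\|_X\le\lambda\}|\le\lambda^{m/2400}\qquad\text{for every }v\in V.
\end{equation}

\subsubsection{The Gaussian map}

Put $X$ in the position of Theorem~\ref{thm:aga}(b). Multiplying $d$ vectors of an Auerbach basis by $1/(d\lambda)$ gives a linear map $\iota\colon\R^d\to X$ with
\begin{equation}\label{eq:iota}
\delta(v,w)/(d\lambda)\le\|\iota(x_v-x_w)\|_X\le\delta(v,w)/\lambda.
\end{equation}
In this subsection $\ell$ ranges over the powers of two in $[\lambda^{40},m^4]$. Let $\Gamma_\ell$ be independent standard Gaussian operators from the span of $f_\ell(V)$ to $\R^m$. As in Assouad's embedding theorem, we combine the scales with power weights:
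\[ \Phi(v)=\bigoplus_\ell\ell^{1/8}f_\ell(v),\qquad g(v)=\iota x_v+\sum_\ell\ell^{1/8}\,\Gamma_\ell f_\ell(v). \]
Thus $g(v)-\iota x_v$ is the image of $\Phi(v)$ under a standard Gaussian operator. Put $U(v)=\{w\colon\delta(v,w)\le m^4/4\}$.

\begin{claim}\label{cl:chain}
Fix $v\in V$. With probability at least $1-e^{-m\lambda^2}$, at most $e^m\lambda^{70d}$ vertices $w\in U(v)$ satisfy $|g(w)-g(v)|\le\lambda^3\sqrt m$.
\end{claim}

\begin{proof}
Suppose that $w,w'\in U(v)$ and $\delta(w,w')\ge2\lambda^{40}$. Applying \eqref{eq:kernel} at the largest scale $\ell\le\delta(w,w')$ gives $|\Phi(w)-\Phi(w')|\ge(\delta(w,w')/2)^{1/8}$. So, by \eqref{eq:count}, a subset of $U(v)$ whose image under $\Phi$ has diameter at most $t$, where $t\ge\lambda^5$, has at most $(40t^8)^d\le t^{9d}$ elements.

Let $q=\lceil\lambda^2\rceil$, and let $A$ be an affine subspace of dimension at most $q$. Since $|\Phi|\le m$, the projection of $\Phi(V)$ to $A$ can be covered by $(3m)^q$ unit balls. Therefore
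\begin{equation}\label{eq:tube}
|\{w\in U(v)\colon\dist(\Phi(w),A)\le t\}|\le(3m)^q(4t)^{9d}\qquad(t\ge\lambda^5).
\end{equation}

Call $w\in U(v)$ \emph{close} if $|g(w)-g(v)|\le\lambda^3\sqrt m$. Call a sequence $w_1,w_2,\dots$ in $U(v)$ a \emph{chain} if, for each $i$, the distance $r_i$ from $\Phi(w_i)$ to the affine hull of $\Phi(v),\Phi(w_1),\dots,\Phi(w_{i-1})$ exceeds $\lambda^7$. Given the differences $g(w_j)-g(v)$ for $j<i$, the vector $g(w_i)-g(v)$ is Gaussian with covariance $r_i^2I$. By bounding its density, we see that $w_i$ is close with conditional probability at most $(\sqrt e\,\lambda^3/r_i)^m\le r_i^{-m/2}$. By \eqref{eq:tube}, the sum of these bounds over all choices of $w_i$ is at most
\[ \sum_{t=2^j\lambda^7,\ j\ge0}(3m)^q(8t)^{9d}\,t^{-m/2}\le e^{-m}. \]
So a chain of $q$ close vertices exists with probability at most $e^{-mq}$. If there is none, take a maximal chain of close vertices. The image of every close vertex is within $\lambda^7$ of the corresponding affine hull. By \eqref{eq:tube}, there are at most $(3m)^q(4\lambda^7)^{9d}\le e^m\lambda^{70d}$ close vertices.
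\end{proof}

\subsubsection{Application of the local lemma}

By \eqref{eq:kernel}, Lemma~\ref{lem:correct} applies to $f_\ell$ and $\Gamma_\ell$ with $s=\ell^{1/4}$. The \emph{bad event} at $v$ is that the conclusion of Claim~\ref{cl:chain} fails, or that $\mathcal G_v$ fails at some scale. Its probability is at most $C\lambda e^{-m\lambda^2}$. It is determined by the vectors $\Gamma_\ell f_\ell(w)$ with $\delta(v,w)\le m^4$. By orthogonality, it is mutually independent of the bad events at the vertices $v'$ with $\delta(v,v')>3m^5$. By \eqref{eq:count}, there are at most $(60m^5)^d\le e^{m\lambda}$ other vertices. So the local lemma gives an outcome in which no bad event occurs, and we fix it.

Let $F_\ell$ and $\mathcal E_\ell$ be given by Lemma~\ref{lem:correct}, and define
\[ F_\infty(v)=\iota x_v+\sum_\ell\ell^{1/8}F_\ell(v),\qquad\mathcal E=\sum_\ell\ell^{1/8}\mathcal E_\ell. \]
Since $\sum_\ell\ell^{-1/8}\le C\lambda^{-5}$, the map $F_\infty$ is $(2/\lambda)$-Lipschitz and $\gw(\mathcal E)\le m$. Also $F_\infty(v)-g(v)\in\mathcal E$ and
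\[ \|F_\infty(v)-\iota x_v\|_X\le C\lambda^2\sum_\ell\ell^{3/8}\le m^2. \]

Fix $v$, and let $S$ be the set counted in \eqref{eq:large}. By the last inequality and \eqref{eq:iota}, every $w\in S$ has $\delta(v,w)\le d\lambda(\lambda+2m^2)\le m^4/8$. Hence $S\subseteq U(w)$ for every $w\in S$. Moreover, $g(S)\subseteq F_\infty(v)+\lambda B_X+\mathcal E$, so $\gw(g(S))\le Cm\lambda^2$. By Sudakov's inequality, $g(S)$ is covered by at most $e^m$ balls of radius $\lambda^3\sqrt m$ centred in $g(S)$. Claim~\ref{cl:chain}, applied at their centres, gives $|S|\le e^{2m}\lambda^{70d}$. This proves \eqref{eq:large}, because $m\ge10^6d$ and $m$ is large.

\subsection{Intermediate distances}

The next lemma separates the pairs at one scale, whatever map has been constructed so far.

\begin{lemma}\label{lem:mid}
Let $R$ be an integer that is large in terms of $\Delta$, and assume that $\Delta^{2R}\le m$. Let $\mathcal P$ be a set of pairs with $\delta(v,w)\ge R^2$, each vertex lying in at most $R^{m/400}$ of them. For every $F\colon V\to X$ there is a $7R^{-1/5}$-Lipschitz map $\xi\colon V\to X$ such that $\|\xi_v\|_X\le4R^{4/5}$ for all $v$, and
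\[ \|F(v)+\xi_v-F(w)-\xi_w\|_X>R^{1/5}\qquad\text{for all }\{v,w\}\in\mathcal P. \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:position} to the unit ball of $X$ with $s=1000\Delta^{R+2}$. It gives $K$, $Y$ and $L=O_\Delta(\sqrt R)$. Identify $X$ with $\R^m$ so that $K=R^{4/5}B_X$. We use Lemma~\ref{lem:walk} with $f=f_{R^2}$ and $\eta=1/4$. Then $k\le\Delta^{R+2}(16m/s+3)\le m/20$. By \eqref{eq:kernel}, $\sigma_{uv}\le\sqrt3/R$ on edges. So conclusions (i) and (ii) will give the two upper bounds.

Fix $\{v,w\}\in\mathcal P$, and put $b=2LR^{-3/5}\sqrt m$. The set
\[ \{z\in Y\colon\|F(v)-F(w)+z\|_X\le R^{1/5}\} \]
has Euclidean diameter at most $b$, so it lies in $z_0+bB_2$ for some $z_0$. Define
\[ \psi_{vw}=\frac m{40}\log\Omega,\qquad\Omega(t,z)=|z-z_0|^2+b^2+\frac m{10}(1-t). \]
Here $2(1-\kappa_{vw})\ge1$ by \eqref{eq:kernel}. So every matrix $S$ allowed in \eqref{eq:drift} has $\tr S\ge m/2-2k\ge2m/5$, and
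\[ \partial_t\psi_{vw}+\tfrac12\tr(S\nabla^2\psi_{vw})\ge\frac m{40\,\Omega}\Big(-\frac m{10}+\frac{2m}5-4\Big)\ge\frac{m^2}{200\,\Omega}\ge2|\nabla\psi_{vw}|^2. \]
Thus Lemma~\ref{lem:walk} applies, and conclusion (iii) gives
\[ |\xi_v-\xi_w-z_0|^2+b^2\ge\frac m{10}\big(2R^{m/400}\big)^{-40/m}\ge\frac m{20}R^{-1/10}. \]
Since $b^2=O_\Delta(mR^{-1/5})$, the right-hand side exceeds $2b^2$ for large $R$. Hence $\xi_v-\xi_w$ lies in $Y$ but outside $z_0+bB_2$, as required.
\end{proof}

\subsection{Small distances}

The following lemma turns a sufficiently spread Lipschitz map into a geometric embedding. It does not use the points $x_v$.

\begin{lemma}\label{lem:unit}
There is $\eps=\eps(\Delta)>0$ with the following property. Let $\dim X=m\ge1/\eps$, and let $F\colon V\to X$ be $\eps$-Lipschitz. Suppose that, for each $v$, at most $e^{\eps m}$ vertices $w$ satisfy $\|F(w)-F(v)\|_X\le3$. Then $G$ embeds into $X$.
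\end{lemma}

\begin{proof}
Put $\eta=1/(100\Delta)$ and $\Lambda=128\Delta^3/\eta^2$. Choose $s=s(\Delta)$ so large that $\Lambda^{i_0}<s/2$, where $i_0=\lceil\eta^{-1}\log(C_1\sqrt{\log s})\rceil$. This is possible because $i_0=O_\Delta(\log\log s)$. Let $\eps=\min\{\eta,1/s\}$.

Let $K_0$ be the image of the unit ball given by Lemma~\ref{lem:position}. The numbers
\[ \mu_i=\max\big\{m/s,\ D\big((1-\eta)^iK_0\big)\big\} \]
satisfy $\mu_0=m/s$ and $\mu_{i_0}\ge m/2$. Hence $\mu_{i+1}\ge\Lambda\mu_i$ for some $i$. With $K=(1-\eta)^iK_0$ and $\mu=\mu_i$, we have
\begin{equation}\label{eq:jump}
D(K)\le\mu,\qquad D\big((1-\eta)K\big)\ge\Lambda\mu,\qquad\mu\ge\eps m\ge1.
\end{equation}
Identify $X$ with $\R^m$ so that $B_X=\sqrt2(1-\eta)K$.

The adjacency matrix of $G$ has norm at most $\Delta$. So there are unit vectors $f(v)$ whose inner products are $1/\Delta$ on edges and $0$ on all other pairs. We use Lemma~\ref{lem:walk} with these vectors, $Y=\R^m$, $R=1$ and $n=e^\mu$. The set $\mathcal P$ consists of the non-edges with $\|F(v)-F(w)\|_X\le3$. Put $b=\sqrt{\Lambda\mu}/4$, so that $k\le b^2/2$ and $\log(2n)<b^2/2$. Define
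\begin{gather*}
\phi(z)=\sqrt{b^2+\dist(z,B_X)^2},\qquad\Psi(t,z)=\E\,\phi\big(z+\sqrt{2(1-t)}\,\Z\big),\\
\psi_{vw}(t,z)=\tfrac b2\big(\Psi(t,F(v)-F(w)+z)+2bt\big).
\end{gather*}
The function $\phi$ is even, convex and $1$-Lipschitz, and its Hessian is at most $I/b$. The same holds for $\Psi(t,\cdot)$, and $\partial_t\Psi=-\tr\nabla^2\Psi$. For every $S$ allowed in \eqref{eq:drift}, the left-hand side of \eqref{eq:drift} therefore equals
\[ \frac b2\Big(2b+\frac12\tr\big((S-2I)\nabla^2\Psi\big)\Big)\ge\frac b2\Big(2b-\frac{2k}b\Big)\ge\frac{b^2}2\ge2|\nabla\psi_{vw}|^2. \]
Let $\xi$ be given by Lemma~\ref{lem:walk}. We check that $\zeta=F+\xi$ is a geometric embedding.

\emph{Case 1: $\{v,w\}\in E$.} Here $\sigma_{vw}^2=2-1/\Delta=2(1-50\eta)$. By (ii),
\[ \|\zeta(v)-\zeta(w)\|_X\le\eta+\frac{\sqrt{1-50\eta}}{(1-3\eta)(1-\eta)}\le1. \]

\emph{Case 2: $\{v,w\}\in\mathcal P$.} The even convex function $\Psi(0,\cdot)$ is smallest at the origin. By \eqref{eq:jump} and the Poincar\'e inequality,
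\[ \Psi(0,0)\ge\sqrt2\,\E\dist\big(\Z,(1-\eta)K\big)\ge\sqrt{2(\Lambda\mu-1)}\ge4b. \]
So (iii) gives $\frac b2\big(\phi(\zeta(v)-\zeta(w))+2b\big)>2b^2-b^2/2$. Thus $\phi(\zeta(v)-\zeta(w))>b$, which means that $\zeta(v)-\zeta(w)\notin B_X$.

\emph{Case 3: $\|F(v)-F(w)\|_X>3$.} By (i), $\xi_v$ and $\xi_w$ lie in $B_X$. Hence $\|\zeta(v)-\zeta(w)\|_X>1$.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

Let $\eps$ be as in Lemma~\ref{lem:unit}. Put $R_j=R_0^{5^j}$, where the integer $R_0=R_0(\Delta)\ge20$ is large enough for Lemma~\ref{lem:mid} and for the inequalities
\begin{equation}\label{eq:scales}
\sum_{j\ge0}7R_j^{-1/5}\le\frac\eps2,\qquad R_j^{1/5}-8\sum_{i<j}R_i^{4/5}\ge3\quad\text{for all }j\ge0.
\end{equation}
Choose $A_\Delta\ge10^6$ with $20R_0^2\le e^{\eps A_\Delta}$. Let $j_*$ be maximal with $\Delta^{2R_{j_*}}\le m$. As $m$ is large, $j_*$ exists and $\lambda^{1/6}\le R_{j_*}\le\lambda$.

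For $j<j_*$, let $\mathcal P_j$ consist of the pairs with $R_j^2\le\delta(v,w)<R_{j+1}^2$. Let $\mathcal P_{j_*}$ consist of the pairs with $\delta(v,w)\ge R_{j_*}^2$ and $\|F_\infty(v)-F_\infty(w)\|_X\le\lambda$. Each vertex lies in at most $R_j^{m/400}$ pairs of $\mathcal P_j$. This follows from \eqref{eq:count} when $j<j_*$, and from \eqref{eq:large} when $j=j_*$.

Start with $F_\infty$. For $j=j_*,j_*-1,\dots,0$, apply Lemma~\ref{lem:mid} to the current map with $R_j$ and $\mathcal P_j$, and add the resulting $\xi$. The final map $F$ has Lipschitz constant at most $2/\lambda+\eps/2\le\eps$.

By \eqref{eq:scales}, a pair in $\mathcal P_j$ is still at distance greater than $3$ after the later steps. The same is true of a pair whose distance under $F_\infty$ exceeds $\lambda$, because all steps together change that distance by at most $16\lambda^{4/5}<\lambda-3$. Consequently,
\[ \|F(v)-F(w)\|_X\le3\quad\Longrightarrow\quad\delta(v,w)<R_0^2. \]
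For each $v$, there are at most $(20R_0^2)^d\le e^{\eps m}$ such vertices $w$. By Lemma~\ref{lem:unit}, $G$ embeds into $X$. This proves Theorem~\ref{thm:transfer}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:gap}}

For part $(A)$, write the given embedding in Auerbach coordinates. It is $1$-Lipschitz into $\ell_\infty^d$, and each cell lies in a ball of radius $d$ of the given norm. By Fact~\ref{fact:basic},
\[ \lat(G)\le d+\big\lceil\log_2\big((\Delta+1)(2d+1)^d\big)\big\rceil. \]
Now apply Theorem~\ref{thm:main}$(B)$.

For part $(B)$ we use random generators, as in the work of Alon and Roichman \cite{AR94}. Their convex hull gives a norm of Gluskin type \cite{Gl81}.

\subsection{Construction of the graph}

Put $q=\lfloor d^{1/4}\rfloor$, $n=d^2$, $M=2d^{10}$ and $Q=\{-q,\dots,q\}^d$, and let $z$ be uniform in $Q$. For a nontrivial character $\chi$ of $\mathbb{Z}_n^d$, the mean $\E\chi(z)$ is a product over the coordinates. Pairing consecutive terms in a nontrivial factor gives
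\[ |\E\chi(z)|\le\frac{2q\cos(\pi/n)+1}{2q+1}\le1-d^{-4}. \]
Choose $s_1,\dots,s_M$ independently and uniformly from $Q$. By Hoeffding's inequality, the average of $1-\operatorname{Re}\chi(s_i)$ is less than half its expectation with probability at most $e^{-d^2/4}$. There are $d^{2d}$ characters, so we can fix a choice for which this happens for none of them. By Parseval's identity, every map $\phi$ from $\mathbb{Z}_n^d$ to a Hilbert space then satisfies
\begin{equation}\label{eq:parseval}
\E|\phi(a+z)-\phi(a)|^2\le2\,\E|\phi(a+s_i)-\phi(a)|^2,
\end{equation}
where $a\in\mathbb{Z}_n^d$, $z\in Q$ and $i\in\{1,\dots,M\}$ are uniform and independent.

The vertex set of $G$ is $\{0,\dots,n-1\}^d\times\{1,\dots,M\}$. On each fibre $\{a\}\times\{1,\dots,M\}$, place a $3$-regular expander whose spectral gap is at least an absolute constant. In addition, join $(a,i)$ to $(a+s_i,i)$ whenever these are distinct vertices, the sum being taken in $\mathbb{Z}^d$. The maximum degree is at most $5$.

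\subsection{An embedding in dimension $O(d)$}

Let $X_0$ be $\R^d$ with unit ball $\conv\{\pm s_i\}+B_2$, and let $\eps=\eps(5)$ be as in Lemma~\ref{lem:unit}. The map $F(a,i)=\eps a$ is $\eps$-Lipschitz into $X_0$. For large $d$,
\[ \gw(B_{X_0})\le q\sqrt{2d\log(2M)}+\sqrt d\le d^{4/5}. \]
By Sudakov's inequality, $(3/\eps)B_{X_0}$ is covered by $e^d$ Euclidean balls of radius $\sqrt d$. Each of these contains at most $C^d$ integer points. So at most $M(eC)^d$ vertices are mapped within distance $3$ of the image of a given vertex. By Lemma~\ref{lem:unit}, $G$ embeds into a space of dimension $O(d)$ that contains $X_0$.

\subsection{The lower bound on sphericity}

Let $\zeta$ be a geometric embedding of $G$ into $\ell_2^p$, and let $\bar\zeta(a)$ be its mean on the fibre over $a$. The spectral gap gives
\begin{equation}\label{eq:fibre}
\frac1M\sum_{i=1}^M|\zeta(a,i)-\bar\zeta(a)|^2\le C\qquad\text{for every }a.
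\end{equation}
Identify $\{0,\dots,n-1\}^d$ with $\mathbb{Z}_n^d$. The sum $a+s_i$ wraps around with probability at most $dq/n=o(1)$. By \eqref{eq:fibre} and the triangle inequality, the remaining pairs $(a,i)$ contribute $O(1)$ to $\E|\bar\zeta(a+s_i)-\bar\zeta(a)|^2$.

The Gaussian kernel is positive definite. So for every $r>0$ there is a map $\phi$ into a Hilbert space with
\[ |\phi(a)-\phi(a')|^2=1-\exp\big(-|\bar\zeta(a)-\bar\zeta(a')|^2/r^2\big). \]
If $r$ is a large absolute constant, then the right-hand side of \eqref{eq:parseval} is at most $1/4$. Hence, for some $a$, at least half of the points $z\in Q$ satisfy $|\bar\zeta(a+z)-\bar\zeta(a)|\le r$. By \eqref{eq:fibre}, each of the corresponding fibres has a vertex whose image is within $O(1)$ of its mean. Thus a ball of bounded radius in $\ell_2^p$ contains at least $\frac12(2q+1)^d$ vertices. Fact~\ref{fact:basic}(a) gives $p\ge c\,d\log d$.\qed

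\end{document}
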